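# A short proof of the Li–Xiao theorem on the exterior Dirichlet problem for Hessian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Xiao proved that $\sigma_k(\nabla^2u)=1$ has a smooth solution, with prescribed boundary values and quadratic asymptotics, outside a star-shaped strictly $(k-1)$-convex domain. We give a short proof. It rests on one explicit subsolution, which is a steep cone near the obstacle and decays at the sharp rate at infinity. We glue no subsolutions, solve no nonlinear problem on annuli, and quote no existence theorem for nonlinear equations.

## 1. Introduction

For a real symmetric matrix $M$, let $\sigma_j(M)$ be the $j$-th elementary symmetric function of its eigenvalues, with $\sigma_0=1$. Put
$$\Gamma_k=\{M:\sigma_1(M)>0,\dots,\sigma_k(M)>0\}.$$
A function $u$ is *strictly $k$-convex* if $\nabla^2u\in\Gamma_k$.

Let $D\subset\mathbb R^n$ be a bounded smooth domain, with outer unit normal $\nu$ and second fundamental form $\mathrm{II}$ (positive for a ball). It is *strictly $(k-1)$-convex* if $\mathrm{II}\in\Gamma_{k-1}$ on $\partial D$. As in [LX], *star-shaped* means that $\partial D$ is a smooth radial graph about a point of $D$. Section 6 shows that the weaker set-theoretic meaning also suffices. Write $\Omega=\mathbb R^n\setminus\overline D$.

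**Theorem.** *Let $n\ge3$ and $2\le k\le n$. Let $D$ be a bounded, smooth, star-shaped, strictly $(k-1)$-convex domain. Let $\varphi\in C^\infty(\partial D)$, $b\in\mathbb R^n$, and $A\in\Gamma_k$ with $\sigma_k(A)=1$. There is $c_*=c_*(n,k,A,b,D,\|\varphi\|_{C^2(\partial D)})$ such that for every $c>c_*$ the problem*
$$\sigma_k(\nabla^2u)=1\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial D$$
*has a strictly $k$-convex solution $u\in C^\infty(\overline\Omega)$ for which $E=u-\left(\tfrac12x^TAx+b\cdot x+c\right)$ satisfies*
$$\limsup_{|x|\to\infty}|x|^{n-2+m}\,|\nabla^mE(x)|<\infty\qquad\text{for all }m\ge0.$$
*It is the only strictly $k$-convex solution in $C^2(\Omega)\cap C(\overline\Omega)$ with $E\to0$ at infinity.*

For positive definite $A$, this comprises both main theorems of Li and Xiao [LX]. Their condition (1.2) is printed without an absolute value, but uniqueness requires the two-sided reading used here.

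### Previous proofs

For strictly convex $D$, the problem was solved by Caffarelli and Li [CL] when $k=n$, and in the viscosity sense by Bao, Li and Li [BLL] when $k<n$. We know of three proofs of smooth solvability for non-convex $D$.

* Li and Xiao [LX] glue a power of the gauge function of $D$ to a perturbation of a generalized symmetric subsolution from [BLL]. They solve the equation on expanding annuli, with estimates on both boundary components. They obtain a weaker decay rate first and improve it by an argument from [CL].
* Bao and Jiang [BJ] allow every $A\in\Gamma_k$ with $\sigma_k(A)=1$, for $k<n$. Their key idea, which we use, is to measure distance in the norm $\rho$ given by the linearized operator at $A$. They join three subsolutions by regularized maxima: that of [LX], a bridge, and a far-field piece whose parameters come from a selection lemma. They then use the annular approximation and boundary estimates of [LX]. They also study nonexistence for small $c$, which we do not consider.
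* Liao and Bao [LB] treat Hessian quotient equations with variable right-hand sides. They too glue subsolutions and use expanding annuli.

### What is new

Our contribution is the proof, which is simpler in three ways.

1. **One barrier works from the obstacle to infinity.** For a fixed small $\varepsilon$ and every $\tau>0$, the function
$$\tfrac12x^TAx-\tfrac{\varepsilon}{n-2}\,\tau^n(\tau+\rho)^{2-n}$$
is a subsolution on all of $\mathbb R^n\setminus\{0\}$. This replaces the generalized symmetric functions and the decay improvement of [LX]. It also replaces the bridge, the far-field piece and the parameter selection of [BJ].
2. **Nothing is glued.** We never construct a global subsolution with the correct boundary values. Two successive comparisons suffice.
3. **There is no outer boundary to estimate.** We deform the boundary data on $\Omega$ itself, starting from the quadratic solution. Boundary Hessian estimates are needed only on $\partial D$, and solvability of the Hessian equation on annuli is not needed.

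The case $k=n$ requires no separate treatment.

The remaining ingredients are known. The inner barrier of Lemma 1 is a variant of the one in [X, LX], and its verification by a rank-one identity also appears in [LB]. The Hessian estimate uses the classical devices of [CNS, G]. We prove both in full. Weighted spaces are a classical setting for Monge–Ampère equations on noncompact spaces; see for example [J, Chapter 8].

## 2. Standard facts

Besides linear elliptic theory [GT, Chapters 3 and 6] and the inverse function theorem, we use only the following.

**Algebra** (Gårding; see [CNS]). In any dimension, $\Gamma_k$ is an open convex cone containing the positive definite matrices, and $\sigma_k=0$ on $\partial\Gamma_k$. On $\Gamma_k$ the function $F=\sigma_k^{1/k}$ is concave, and the matrix $F^{ij}=\partial F/\partial M_{ij}$ is positive definite. Since $F$ is homogeneous of degree one,
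$$M\in\Gamma_k,\ N\in\overline{\Gamma}_k\quad\Longrightarrow\quad M+N\in\Gamma_k,\quad\sigma_k(M+N)\ge\sigma_k(M).\tag{1}$$

Given a unit vector $\nu$, let $M'$ be the restriction of the quadratic form $M$ to $\nu^\perp$. Since $\sigma_j$ is the sum of the principal $j\times j$ minors,
$$\sigma_j(M+s\,\nu\otimes\nu)=\sigma_j(M)+s\,\sigma_{j-1}(M').\tag{2}$$
Together with the ellipticity of $\sigma_2,\dots,\sigma_k$ on $\Gamma_k$, this shows that $M\in\Gamma_k$ implies $M'\in\Gamma_{k-1}$.

On $\partial D$, primes refer to the normal $\nu$. If a function $f$ is constant on $\partial D$, then
$$\nabla f=f_\nu\,\nu,\qquad(\nabla^2f)'=f_\nu\,\mathrm{II}\qquad\text{on }\partial D.\tag{3}$$

**Regularity** (Evans–Krylov and Schauder; see [GT, Chapter 6 and Theorems 17.14, 17.26]). Let $G$ be a bounded smooth domain. Let $u\in C^\infty(\overline G)$ be a strictly $k$-convex solution of $F(\nabla^2u)=1$ with $\|u\|_{C^2(\overline G)}\le\Lambda$. Its Hessian lies in the compact convex set $\{M\in\Gamma_k:F(M)\ge1,\ |M|\le\Lambda\}$, on which $F$ is concave and uniformly elliptic. Consequently:

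* on compact subsets of $G$, every derivative of $u$ is bounded in terms of $\Lambda$;
* on $\overline G$, every derivative of $u$ is bounded in terms of $\Lambda$ and bounds for the derivatives of $u|_{\partial G}$.

Also, a strictly $k$-convex $C^{2,\alpha}$ solution is smooth, up to any smooth boundary portion on which its boundary values are smooth.

## 3. Two barriers

A translation only changes $b$ and shifts $c$ by a fixed amount, so assume that $D$ is star-shaped about $0$. Put
$$q=\tfrac12x^TAx+b\cdot x,\qquad\psi=\varphi-q|_{\partial D}.$$
From now on we work with the unknown $E=u-q-c$.

Call a $C^2$ function $w$ a *subsolution* if $A+\nabla^2w\in\Gamma_k$ and $F(A+\nabla^2w)\ge1$, and a *solution* if equality holds. Thus $0$ is a solution. By concavity, if $w$ is a subsolution, so is $tw$ for $0\le t\le1$. By (1), every strictly $k$-convex function is a subsolution.

If $E$ is a solution, let $L=F^{ij}(A+\nabla^2E)\,\partial_{ij}$. Concavity gives
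$$L(w-E)\ge0\qquad\text{for every subsolution }w.\tag{4}$$
This yields the *comparison principle*: if $w\le E$ on the boundary of a domain, and $w-E\to0$ at infinity when the domain is unbounded, then $w\le E$ inside. In particular, the uniqueness assertion of the Theorem holds.

Let $a^{ij}=F^{ij}(A)$ and $L_0=a^{ij}\partial_{ij}$. Applied to the solution $0$, (4) says that $L_0w\ge0$ for every subsolution $w$. Following [BJ], put
$$\rho(x)=(x^Ta^{-1}x)^{1/2}.$$
In the coordinates $y=a^{-1/2}x$ we have $L_0=\Delta_y$ and $\rho=|y|$. Hence, away from $0$,
$$\nabla^2\rho\ge0,\qquad a^{ij}\rho_i\rho_j=1,\qquad\rho\,L_0\rho=n-1.\tag{5}$$
By homogeneity, $\nabla\rho$ and $\rho\nabla^2\rho$ are bounded. Fix $R$ with $\overline D\subset\{\rho<R\}$, and set
$$U=\{\rho<2R\}\setminus\overline D.$$

**Lemma 1.** *There is $v\in C^\infty(\overline U)$ with $v=\psi$ on $\partial D$ and $\nabla^2v\in\Gamma_k$ on $\overline U$. Moreover, $\max|v|$ is bounded in terms of $n,k,D,U$ and $\|\psi\|_{C^2(\partial D)}$.*

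*Proof.* Let $\mu$ be the gauge of $D$, that is, the positively $1$-homogeneous function equal to $1$ on $\partial D$. It is smooth away from $0$, and $\mu_\nu>0$ on $\partial D$. By (2) and (3), on $\partial D$ we have
$$\sigma_j\big(N^{-1}\nabla^2(\mu^N)\big)=\sigma_j\big(\nabla^2\mu+(N-1)\mu_\nu^2\,\nu\otimes\nu\big)=\sigma_j(\nabla^2\mu)+(N-1)\mu_\nu^{j+1}\sigma_{j-1}(\mathrm{II}).$$
Fix $N$ so large that this is positive for $1\le j\le k$. By homogeneity, $\nabla^2(\mu^N)\in\Gamma_k$ on $\mathbb R^n\setminus\{0\}$. Since $\Gamma_k$ is an open cone and $\overline U$ is compact,
$$v(x)=\psi\big(x/\mu(x)\big)+K\big(\mu(x)^N-1\big)$$
works for a large $K$ depending only on the stated quantities. ∎

**Lemma 2.** *There is $\varepsilon=\varepsilon(n,k,A)\in(0,1)$ such that, for every $\tau>0$,*
$$W_\tau=-\frac{\varepsilon}{n-2}\,\frac{\tau^n}{(\tau+\rho)^{n-2}}$$
*is a subsolution in $\mathbb R^n\setminus\{0\}$.*

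*Proof.* The matrices $P=\rho\nabla^2\rho\ge0$ and $H=P-(n-1)\nabla\rho\otimes\nabla\rho$ are bounded. By (5), $a^{ij}P_{ij}=n-1$ and $a^{ij}H_{ij}=0$. Put $s=\varepsilon\tau^n(\tau+\rho)^{-n}$. Then $0<s<\varepsilon$ and $\sqrt s\le\tau/\rho$, so
$$\nabla^2W_\tau=sH+s\,\frac\tau\rho\,P\ \ge\ sH+s^{3/2}P.$$
If $\varepsilon$ is small, then $A+sH+s^{3/2}P\in\Gamma_k$, and Taylor's formula gives
$$F(A+sH+s^{3/2}P)=1+(n-1)s^{3/2}+O(s^2)\ge1.$$
Now apply (1). ∎

**Choice of $c_*$.** Given $c>0$, choose $\tau$ so that $W:=W_\tau$ equals $-c$ on $\{\rho=R\}$. As $c\to\infty$ we have $\tau\to\infty$, and the slope
$$\frac{dW}{d\rho}=\varepsilon\tau^n(\tau+\rho)^{1-n}$$
tends to $+\infty$ uniformly for $0<\rho\le2R$. Since $\max_{\partial D}\rho<R$, it follows that $W+c\to-\infty$ uniformly on $\partial D$, while $W+c\to+\infty$ on $\{\rho=2R\}$.

Hence there is $c_*>0$, with the dependence stated in the Theorem, such that for all $c>c_*$
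$$W\le\psi-c\le0\ \text{ on }\partial D,\qquad v-c\le W\ \text{ on }\{\rho=2R\}.\tag{6}$$
Fix $c>c_*$ and put $V=v-c$.

## 4. The a priori estimate

For $0\le t\le1$, consider the problem
$$E\in C^\infty(\overline\Omega)\text{ is a solution},\qquad E=t(\psi-c)\text{ on }\partial D,\qquad E,\nabla E,\nabla^2E\to0\text{ at infinity}.\tag{$P_t$}$$
The function $0$ solves $(P_0)$, and we want to solve $(P_1)$.

**Proposition 3.** *There are constants $C_m$, independent of $t\in(0,1]$, such that every solution of $(P_t)$ satisfies*
$$|\nabla^mE|\le C_m\,\rho^{2-n-m}\quad\text{on }\overline\Omega,\qquad m=0,1,2,\dots\tag{7}$$

*Proof.* Write $u=q+c+E$. Let $L=F^{ij}\partial_{ij}$ be as in (4), and let $\mathcal T=\sum_iF^{ii}$. All constants below are independent of $t$ and $E$.

**Step 1: $E$ and $\nabla E$.** By (6) and comparison,
$$tW\le E\le0\quad\text{in }\Omega.$$
This is (7) for $m=0$. Together with (6), it gives $tV\le E$ on $\partial U$.

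Let $h$ solve $L_0h=0$ in $U$, with $h=V$ on $\partial D$ and $h=0$ on $\partial U\setminus\partial D$. A second comparison and the inequality $L_0E\ge0$ give $tV\le E\le th$ in $U$. So the function $f=E-tV$ satisfies
$$f\ge0\ \text{ in }U,\qquad f=0\ \text{ and }\ 0\le f_\nu\le Ct\ \text{ on }\partial D.\tag{8}$$
In particular, $|\nabla E|\le C$ on $\partial D$. Differentiating the equation gives $L(\partial_iE)=0$, and $\nabla E\to0$ at infinity. Hence $|\nabla E|\le C$ in $\Omega$.

**Step 2: mixed second derivatives on $\partial D$.** Fix $p\in\partial D$. Let $e=\nu(p)$, and let $\xi$ be a unit principal direction at $p$ with principal curvature $\kappa$. The vector field
$$X(x)=\xi+\kappa\big[((x-p)\cdot e)\,\xi-((x-p)\cdot\xi)\,e\big]$$
generates rigid motions. These preserve the equation $F(\nabla^2u)=1$, so $L(X\cdot\nabla u)=0$. Since $f=u-(q+c+tV)$,
$$|L(X\cdot\nabla f)|\le C\mathcal T\quad\text{in }U.$$

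The function $X\cdot\nu$ on $\partial D$ vanishes at $p$. So does its derivative in any tangent direction $\eta$, which equals $-\kappa\,\xi\cdot\eta+\mathrm{II}(\xi,\eta)$. On $\partial D$ we have $X\cdot\nabla f=(X\cdot\nu)f_\nu$, and the rest of $\partial U$ is at positive distance from $\partial D$. So Step 1 gives
$$|X\cdot\nabla f|\le C|x-p|^2\quad\text{on }\partial U.$$

Choose $\delta>0$ with $\nabla^2V-3\delta I\in\Gamma_k$ on $\overline U$. Applying (4) to $w=t\left(V-\frac32\delta|x|^2\right)$ gives $Lf\le-3t\delta\mathcal T$. Hence $B=f/t+\delta|x-p|^2$ satisfies
$$LB\le-\delta\mathcal T,\qquad B\ge\delta|x-p|^2\qquad\text{in }\overline U.$$
By the maximum principle, $|X\cdot\nabla f|\le CB$ in $U$. Both sides vanish at $p$. Taking normal derivatives there, and using $f_\xi(p)=0$ and (8), we get
$$|\nabla^2f(p)(\xi,e)|\le Cf_\nu(p)/t\le C.$$
Thus the tangential-normal entries of $\nabla^2u$ are bounded on $\partial D$.

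**Step 3: the other second derivatives on $\partial D$.** By (3),
$$(\nabla^2u)'=A'+t(\nabla^2V)'+f_\nu\,\mathrm{II}.$$
This is bounded, by (8). The first term lies in $\Gamma_{k-1}$ and the other two lie in $\overline\Gamma_{k-1}$. So (1) gives
$$\sigma_{k-1}\big((\nabla^2u)'\big)\ge\min_{\partial D}\sigma_{k-1}(A')>0.$$
By (2), the equation reads
$$1=\sigma_k\big(\nabla^2u-u_{\nu\nu}\,\nu\otimes\nu\big)+u_{\nu\nu}\,\sigma_{k-1}\big((\nabla^2u)'\big).$$
The first term on the right involves only entries already bounded. Hence $|u_{\nu\nu}|\le C$ on $\partial D$.

**Step 4: the Hessian in $\Omega$.** Differentiating the equation twice and using concavity gives $L(\Delta u)\ge0$. Since $\Delta u\le C$ on $\partial D$ and $\Delta u\to\operatorname{tr}A$ at infinity, we get $0<\Delta u\le C$ in $\Omega$. As $k\ge2$,
$$|\nabla^2u|^2=(\Delta u)^2-2\sigma_2(\nabla^2u)\le C.$$

**Step 5: higher derivatives and decay.** Let $S=\{1<\rho<4\}$. For $r\ge R$, the function $E_r(y)=r^{-2}E(ry)$ is a solution on $\overline S$. By Steps 1 and 4,
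$$\|E_r\|_{C^2(\overline S)}\le C,\qquad|E_r|\le Cr^{-n}.$$
By interior regularity, all derivatives of $E_r$ are bounded on compact subsets of $S$, uniformly in $r$. The same is then true of the coefficients of the uniformly elliptic linear equation
$$\Big(\int_0^1F^{ij}(A+\theta\nabla^2E_r)\,d\theta\Big)\partial_{ij}E_r=F(A+\nabla^2E_r)-F(A)=0.$$
The Schauder estimates give $|\nabla^mE_r|\le C_mr^{-n}$ on $\{\rho=2\}$. This is (7) on $\{\rho\ge2R\}$.

In particular, all derivatives of $u|_{\partial U}$ are bounded. Global regularity in $U$ now gives (7) on $\overline U$. ∎

## 5. Proof of the Theorem

Uniqueness was proved after (4). By Proposition 3, it remains only to solve $(P_1)$.

Fix $\alpha\in(0,1)$. For functions on $\overline\Omega$ set
$$\|z\|_{m,\gamma}=\|z\|_{C^{m,\alpha}(\overline U)}+\sup_{r\ge R}\,r^\gamma\,\|z(r\,\cdot)\|_{C^{m,\alpha}(\overline S)}.$$
Let $\mathcal X$ and $\mathcal Y$ be the Banach spaces defined by $\|\cdot\|_{2,1/2}$ and $\|\cdot\|_{0,5/2}$, respectively. Second derivatives map $\mathcal X$ boundedly into $\mathcal Y$, and multiplication is bounded on $\mathcal Y$. Since $\sigma_k(A)=1$,
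$$\Phi(E)=\big(\sigma_k(A+\nabla^2E)-1,\ E|_{\partial D}\big)$$
is a continuous polynomial map from $\mathcal X$ to $\mathcal Y\times C^{2,\alpha}(\partial D)$.

Let $J$ be the set of $t\in[0,1]$ for which $(P_t)$ has a solution in $\mathcal X$. It contains $0$.

**$J$ is closed.** Let $t_i\in J$ tend to $t$. By (7), a subsequence of the corresponding solutions converges in $C^\infty_{\rm loc}(\overline\Omega)$. The limit $E$ satisfies (7), so it lies in $\mathcal X$. Also $A+\nabla^2E$ lies in $\overline\Gamma_k$ and has $\sigma_k=1$, so it lies in $\Gamma_k$. Thus $E$ solves $(P_t)$.

**$J$ is open.** Let $E\in\mathcal X$ solve $(P_t)$. The derivative of $\Phi$ at $E$ is $z\mapsto(kLz,\,z|_{\partial D})$. It is injective by the maximum principle. We show that it is surjective.

The values of $A+\nabla^2E$, together with their limit $A$, form a compact subset of $\Gamma_k$. So $L$ is uniformly elliptic, and its coefficients $F^{ij}$ tend to $a^{ij}$ at infinity. Since $E\in\mathcal X$, they are bounded in $C^\alpha$ on $U$ and, after rescaling, on the annuli $rS$.

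For $\lambda>0$, the function $\beta=(\lambda+\rho)^{-1/2}$ satisfies
$$L\beta=-\tfrac12\beta^5\Big[\lambda L\rho+\big(\rho L\rho-\tfrac32F^{ij}\rho_i\rho_j\big)\Big].$$
By (5), the term in round brackets tends to $n-\frac52\ge\frac12$ at infinity, and $L\rho>0$ everywhere on $\overline\Omega$. So for large $\lambda$ the square bracket is at least $\frac14$ everywhere, and
$$L\beta\le-\tfrac18\beta^5.$$

Let $g\in\mathcal Y$ and $\zeta\in C^{2,\alpha}(\partial D)$, and note that $|g|\le C\beta^5$. For large $j$, solve the linear problem
$$Lz_j=g\ \text{ in }\Omega\cap\{\rho<j\},\qquad z_j=\zeta\ \text{ on }\partial D,\qquad z_j=0\ \text{ on }\{\rho=j\}.$$
The maximum principle gives $|z_j|\le C\beta$, with $C$ independent of $j$. By the Schauder estimates, a subsequence converges to a function $z$ with $Lz=g$, $z|_{\partial D}=\zeta$ and $|z|\le C\beta$. The same estimates, applied near $\overline U$ and on the rescaled annuli, give $z\in\mathcal X$. So the derivative of $\Phi$ at $E$ is an isomorphism.

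By the inverse function theorem, for $t'$ near $t$ there is $\widetilde E\in\mathcal X$ near $E$ with $\Phi(\widetilde E)=(0,\,t'(\psi-c))$. Since $\nabla^2\widetilde E$ is uniformly close to $\nabla^2E$, we have $A+\nabla^2\widetilde E\in\Gamma_k$ on $\overline\Omega$. By regularity, $\widetilde E\in C^\infty(\overline\Omega)$. Thus $J$ is open in $[0,1]$.

Hence $J=[0,1]$. If $E$ solves $(P_1)$, then $u=q+c+E$ is the required solution, and (7) gives the decay of $E$ and all its derivatives. ∎

## 6. Remark: weakly star-shaped domains

The Theorem also holds if $D$ is star-shaped about $0\in D$ only in the set-theoretic sense, so that $x\cdot\nu\ge0$ on $\partial D$. This costs one more comparison.

Let $d=\operatorname{dist}(\cdot,D)$. Choose $\ell>0$ so small that $U_0=\{0<d<2\ell\}$ is a smooth collar inside $U$, and all level hypersurfaces of $d$ in $\overline U_0$ are strictly $(k-1)$-convex. Repeat the calculation of Lemma 1 on each of them, with $e^{Nd}$ in place of $\mu^N$ and with $\psi$ extended constantly along normals. This gives a strictly $k$-convex $v_0\in C^\infty(\overline U_0)$ with $v_0=\psi$ on $\partial D$.

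The boundary of $\{d<\ell\}$ is a smooth radial graph, because $(x+\ell\nu)\cdot\nu\ge\ell>0$ for $x\in\partial D$. Let $\mu$ be the gauge of this domain. For large $N$, and then large $K$, the function $v=K(\mu^N-1)$ is strictly $k$-convex and satisfies
$$v\le\psi\ \text{ on }\partial D,\qquad v\ge v_0\ \text{ on }\{d=2\ell\}.$$

Choose $c_*$ so that (6) holds with this $v$. Comparison gives, in turn, $E\ge tW$ in $\Omega$, then $E\ge t(v-c)$ in $U$, and then $E\ge t(v_0-c)$ in $U_0$. The rest of Steps 1–3 applies with $U_0$ and $v_0-c$ in place of $U$ and $V$. Nothing else changes.
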